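\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Five edges suffice]{Five edges suffice to code a polynomial shape adic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B02, 28D05}
\keywords{Bratteli-Vershik system, expansiveness, recognizability}

\begin{document}

\begin{abstract}
A Bratteli-Vershik system is essentially symbolic when its orbits can be recovered by watching a fixed number of initial edges. Frick, Petersen, and Shields proved this for the dense two-sided orbits of every ordering of a diagram shaped by a homogeneous polynomial of degree $d$ in $q$ variables with no missing monomials. Their proof uses $4dq+6q$ edges. We show that five edges suffice for all $d$ and $q$, and that two need not. We also prove inherent expansiveness for arbitrary polynomials, using $4r+1$ edges when there are $r$ monomials, and for polynomials of bounded degree that change from level to level. In each case the coding determines every two-sided orbit on which it is not periodic, which is the largest set possible.
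\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Ordered Bratteli diagrams provide models for ergodic transformations and for minimal homeomorphisms of the Cantor set \cite{Vershik,HPS}. Recording the first $N$ edges of a path along its orbit maps such a model into a subshift, and one would like to know when this map loses nothing. For diagrams of bounded width there are general theorems, due to Downarowicz and Maass \cite{DM} and, in the language of recognizability \cite{Mosse}, to Berth\'e, Steiner, Thuswaldner, and Yassawi \cite{BSTY} and B\'eal, Perrin, Restivo, and Steiner \cite{BPRS}. They do not apply to the Pascal diagram and its relatives, whose width tends to infinity. For the Pascal diagram with its usual ordering one edge is enough \cite{MP}, and Frick \cite{Frick} treated the limited scope systems. Frick, Petersen, and Shields showed that three edges are enough for \emph{every} ordering of the Pascal diagram \cite{FPS17}. They later proved \cite[Theorem 6.3]{FPS} that every \emph{polynomial shape} diagram is \emph{inherently expansive}: whatever the ordering, some $N$-coding is injective on the paths with dense two-sided orbits. Their polynomials are homogeneous of degree $d$ in $q$ variables and contain every monomial of that degree, and their proof takes $N=4dq+6q$.

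We improve this last theorem in three ways.
\begin{enumerate}
\item \emph{The number of edges is absolute.} One may take $N=5$ for all $d$ and $q$, and $N=3$ when $d=1$ (Theorem \ref{thm:full}). Already for $d=q=2$, one cannot always take $N=2$ (Theorem \ref{thm:two}).
\item \emph{The polynomial is arbitrary.} For any polynomial with $r\ge2$ monomials one may take $N=4r+1$. The polynomial may also change arbitrarily from level to level, if the degree and the number of variables stay bounded (Theorem \ref{thm:general}). When no monomials are missing, the degrees may even grow at a small exponential rate (Remark \ref{rem:growth}). Polynomials that vary with the level were proposed for study in the closing remark of \cite{FPS}.
\item \emph{The exceptional set is as small as it can be.} Density of orbits is not needed. A path with a two-sided orbit is determined by its $N$-coding if and only if that coding is not periodic.
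\end{enumerate}

Section \ref{sec:background} fixes terminology, and Section \ref{sec:shapes} introduces the diagrams. Two paths that are confused at level $n$ but not at level $n+1$ cut one bi-infinite word into blocks in two different ways, and Section \ref{sec:blocks} contains the general facts about such cuttings. Section \ref{sec:covered} studies them when no monomials are missing, and Section \ref{sec:chains} does so for arbitrary polynomials. The main theorems are proved in Section \ref{sec:main}. Section \ref{sec:examples} gives the examples.

Here is an outline of the argument. From \cite{FPS} we take the notions of covered vertex and distinguished source vertex. We also take the plan of following a chain of vertices, met alternately by the two orbits, until one orbit skips a vertex that the next level obliges it to meet. What differs is how the chain is found.

When no monomials are missing, a block that lies away from the corners of the simplex and occurs in only one of the cuttings meets exactly two blocks of the other. Since these two must supply all of its letters, their labels satisfy an inequality (Lemma \ref{lem:neighbors}) that does not involve $q$. One application of the inequality to an extremal block produces a disagreement near the middle of an edge of the simplex. Only there do we follow the chain, and only across a single block of level $n+2$.

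For an arbitrary polynomial there may be covered vertices almost everywhere. We write the label of a block as a sum of exponent vectors and choose the summands extremally. Holding one large and one small summand fixed prevents blocks from being nested. Lowering the other summands one at a time then produces a monotone chain with a link for each of them, and a long chain leads to a contradiction.

The Pascal diagram shows the first argument at its simplest. Number the vertices at level $n+1\ge 4$ by $0,\dots,n+1$. If the two cuttings differ, they differ at a block with some label $k$ satisfying $2\le k\le n-1$. The other cutting covers this block with blocks labelled $k-1$ and $k+1$. In its own cutting, therefore, the block stands between blocks labelled $k-2$ and $k+2$. But the block of level $n+2$ that contains it is made up of the labels $k-1$ and $k$, or of $k$ and $k+1$, and uses both. This is impossible.

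\section{Background}\label{sec:background}

Our notation is mostly that of \cite{FPS}, and $\N=\{0,1,2,\dots\}$. A Bratteli diagram has finite levels $\V_0,\V_1,\dots$ of vertices, with $\V_0$ a single root, and finitely many edges from each level to the next. Multiple edges are allowed. Each vertex has an outgoing edge, and each vertex but the root has an incoming edge. For $w\in\V_{n+1}$, the \emph{source set} $S(w)\subseteq\V_n$ consists of the vertices with an edge to $w$.

An \emph{ordering} $\xi$ linearly orders the edges entering each vertex $w$. Listing their sources in order gives a word $C(w)$ whose set of letters is exactly $S(w)$. Conversely, a choice of such words specifies both the numbers of edges and the ordering.

Let $X$ be the space of infinite paths from the root, and let $v_n(x)$ be the vertex of $x\in X$ at level $n$. The Vershik map $T$ replaces the first nonmaximal edge of $x$ by its successor, and all earlier edges by minimal ones. Let $X'_\xi$ be the set of paths whose edges are eventually all minimal or eventually all maximal. For $x\notin X'_\xi$ the paths $T^tx$, $t\in\Z$, are defined and distinct, and they are all the paths that eventually agree with $x$. Let $X(\xi)$ be the set of $x\notin X'_\xi$ whose orbit is dense.

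The \emph{$n$-coding} $\pi_nx$ of $x\notin X'_\xi$ is the sequence whose term at $t\in\Z$ consists of the first $n$ edges of $T^tx$. A diagram with a dense orbit is \emph{inherently expansive} \cite{FPS} if for every $\xi$ some $\pi_N$ is injective on $X(\xi)$. If $\pi_Nx$ has period $p$, then $x$ and $T^px$ are different paths with the same $N$-coding. (See \cite{FPS20} for a study of periodic codings.) So the following property, modelled on recognizability for aperiodic points \cite{BSTY}, is the most that one can ask of $\pi_N$.

\begin{definition}\label{def:suffice}
We say that \emph{$N$ edges suffice} for a diagram if the following holds for every ordering $\xi$. Whenever $x,x'\notin X'_\xi$ have the same $N$-coding and this coding is not periodic, $x=x'$.
\end{definition}

As in \cite{DM}, paths $x,x'\notin X'_\xi$ form a \emph{depth $n$ pair} if $\pi_nx=\pi_nx'$ and $\pi_{n+1}x\ne\pi_{n+1}x'$. We call the pair \emph{aperiodic} if $\pi_nx$ is not periodic. Distinct paths with the same aperiodic $N$-coding form an aperiodic depth $n$ pair for some $n\ge N$. Hence, to show that $N$ edges suffice, it is enough to rule out aperiodic depth $n$ pairs for all $n\ge N$.

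Fix $x\notin X'_\xi$. An \emph{$n$-block} of $x$ is a maximal interval of times $t$ during which the part of $T^tx$ below level $n$ does not change. Its \emph{label} is the vertex $v_n(T^tx)$. During an $n$-block the first $n$ edges run in order through all paths from the root to the label. The following facts are immediate.
\begin{enumerate}
\item[(B1)] An $(n+1)$-block labelled $w$ is a union of consecutive $n$-blocks whose labels spell $C(w)$. Thus in an $l$-block labelled $z$, the number of $n$-blocks labelled $u$ is the number of paths from $u$ to $z$.
\item[(B2)] As $l\to\infty$, the $l$-blocks containing a given time increase to $\Z$.
\item[(B3)] Two paths have the same $n$-coding if and only if they have the same $n$-blocks with the same labels.
\end{enumerate}

\section{Diagrams shaped by polynomials}\label{sec:shapes}

Let $p_1,p_2,\dots$ be nonzero polynomials in $q$ variables with nonnegative coefficients. The exponent vectors of $p_n$ form its \emph{support} $A_n$, and the support of $p_1\cdots p_n$ is the sumset $A_1+\dots+A_n$. We write $kA$ for the sum of $k$ copies of a set $A$, with $0A=\{0\}$.

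\begin{definition}\label{def:shape}
Let $A_1,A_2,\dots$ be finite nonempty subsets of $\Z^q$. A diagram has \emph{shape $(A_n)$} if $\V_0=\{0\}$, $\V_n=A_1+\dots+A_n$, and
\[
S(w)=\{u\in\V_n: w-u\in A_{n+1}\}\qquad\text{for } w\in\V_{n+1}.
\]
There may be any positive number of edges from each $u\in S(w)$ to $w$. The shape is \emph{full, with degrees $d_n\ge1$,} if $q\ge 2$ and $A_n=\{s\in\N^q:|s|=d_n\}$, where $|s|$ is the sum of the coordinates. In that case we put $D_n=d_1+\dots+d_n$.
\end{definition}

The polynomial shape diagrams of \cite{FPS} are those of full shape with constant degree. They include the Pascal, Euler, and reverse Euler diagrams in every dimension, which have degree one.

We write $w(j)$ for the $j$th coordinate of $w$, $e_j$ for the $j$th basis vector, and $\le$ for the coordinatewise order. We write $\prec$ for the lexicographic order on $\Z^q$, which is total and invariant under translation. The minimum of a set of vectors refers to $\prec$. The next proposition shows that Definition \ref{def:suffice} accounts for all the paths considered in \cite{FPS}.

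\begin{proposition}\label{prop:dense}
Suppose that there is $\delta\succ0$ such that $\delta+\min A_i\in A_i$ for infinitely many $i$, at least two of which are at most $n$. Then no $x\in X(\xi)$ has a periodic $n$-coding.
\end{proposition}
\begin{proof}
Let $\alpha_l=\min A_1+\dots+\min A_l$. For $l>n$, the vector $\alpha_l+\delta$ is a vertex at level $l$, and the number of paths from the root to it tends to infinity with $l$. Every $u\in\V_n$ on such a path satisfies $u\preceq\alpha_n+\delta$, so $u$ is not the vertex $\alpha_n+2\delta\in\V_n$. A dense orbit passes through every vertex. It therefore visits $\alpha_n+2\delta$, and also avoids it for arbitrarily long intervals of time.
\end{proof}

The hypothesis holds for all $n\ge2$ if the shape is full (take $\delta=e_{q-1}-e_q$), or if all $A_i$ equal one set with at least two elements. It holds for all large $n$ if some set with at least two elements occurs infinitely often among the $A_i$.

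\section{Matched and unmatched blocks}\label{sec:blocks}

\emph{Throughout Sections \ref{sec:blocks}--\ref{sec:chains} we fix an ordering and suppose that $x,x'$ is an aperiodic depth $n$ pair.}

By (B3) the two paths have the same $n$-blocks. Their labels spell a bi-infinite word $y$ over $\V_n$, and $y$ is not periodic. From now on \emph{block} means $(n+1)$-block, regarded as an interval of positions in $y$. A block labelled $w$ spells $C(w)$. The blocks of $x$ and the blocks of $x'$ give two \emph{parsings} of $y$, and we call two blocks \emph{opposite} if they come from different parsings.

A block is \emph{matched} if it occurs in both parsings, on the same interval and with the same label. By (B3) there are unmatched blocks. We call their labels \emph{unmatched labels}. Two observations will be used constantly.
\begin{enumerate}
\item[(M1)] A block that meets an unmatched opposite block is unmatched.
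\item[(M2)] If an unmatched block labelled $w$ is contained in an opposite block labelled $w'$, then $S(w)\subseteq S(w')$ and $w\ne w'$.
\end{enumerate}
The last assertion holds because blocks with the same label have the same length. Reversing the ordering replaces $T$ by $T^{-1}$, so we may interchange left and right when convenient.

Opposite blocks with the same label may overlap without coinciding. The next two lemmas deal with this.

\begin{lemma}\label{lem:first}
Let $I$ and $J$ be opposite blocks. If $J$ begins after $I$ begins and contains the first occurrence in $I$ of some letter, then $I$ and $J$ have different labels.
\end{lemma}
\begin{proof}
Otherwise $J=I+p$ with $p>0$. The first occurrence of the letter in $J$ then comes $p$ places after its first occurrence in $I$, so the latter is not in $J$.
\end{proof}

\begin{lemma}\label{lem:start}
Let $w$ be an unmatched label and $u\in S(w)$. Then some occurrence of $u$ lies both in an unmatched block labelled $w$ and in an opposite block with a different label.
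\end{lemma}
\begin{proof}
Suppose not, and let $I$ be an unmatched block labelled $w$. Number the occurrences of $u$ in $y$ consecutively, so that those in $I$ are $t_0,\dots,t_{r-1}$. The opposite block through $t_0$ is unmatched and is labelled $w$. So the occurrences that it contains are $t_{-s},\dots,t_{r-1-s}$ for some $0\le s<r$. We have $s\ne0$, since otherwise this block would coincide with $I$.

Now $t_{r-s}\in I$, so the opposite block through $t_{r-s}$ is also labelled $w$, and it contains $t_{r-s},\dots,t_{2r-1-s}$. In particular it contains $t_r$, and we can continue in this way in both directions. Thus $t_i$ exists for every $i\in\Z$. For each $k\in\Z$, one parsing has a block labelled $w$ containing $t_{kr},\dots,t_{kr+r-1}$, and the other has a block labelled $w$ containing $t_{kr-s},\dots,t_{kr+r-1-s}$.

Since $0<s<r$, any two consecutive occurrences $t_i,t_{i+1}$ lie together in one of these blocks. The word between them therefore depends only on $i$ modulo $r$. So $y$ is periodic, a contradiction.
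\end{proof}

\section{Covered vertices and central blocks}\label{sec:covered}

In this section the shape is full. Put $D=D_n$ and $d=d_{n+1}$. The sources of $w\in\V_{n+1}$ are the vectors $u\in\N^q$ with $u\le w$ and $|u|=D$. Hence two vertices with a common source differ by at most $d$ in each coordinate, and
\begin{equation}\label{eq:extend}
\text{if } v\in\N^q,\ v\le w,\text{ and } |v|\le D,\text{ then } v\le u\text{ for some } u\in S(w).
\end{equation}
When $w(j)\ge d$, the vertex $w-de_j$ is called in \cite{FPS} the distinguished source vertex of $w$ in direction $j$. As observed there,
\begin{equation}\label{eq:dsv}
\text{if } w-de_j\in S(w')\text{ and } w'\ne w,\text{ then } w'(j)<w(j).
\end{equation}
Indeed $w'=w-de_j+s$ with $s\in\N^q$, $|s|=d$, and $s\ne de_j$.

A vertex $w'$ \emph{covers} $w\ne w'$ if $S(w)\subseteq S(w')$. The following is the part of the description of covering in \cite[Section 4]{FPS} that we need, in a form valid at every level.

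\begin{lemma}\label{lem:covered}
If $w'\in\V_{n+1}$ covers $w$, then $w(j)>w'(j)\ge D$ for some $j$.
\end{lemma}
\begin{proof}
Since $|w|=|w'|$, there is $j$ with $w(j)>w'(j)$. If $w'(j)<D$, then \eqref{eq:extend} gives a source $u$ of $w$ with $u(j)\ge w'(j)+1$, and $u\notin S(w')$.
\end{proof}

Call $w\in\V_{n+1}$ \emph{central} if all its coordinates are less than $D$. A central vertex neither covers nor is covered.

\begin{lemma}\label{lem:neighbors}
Let $I$ be an unmatched block with a central label $w$. Then $I$ meets exactly two opposite blocks, its \emph{neighbors}. One extends beyond $I$ on the left and the other extends beyond $I$ on the right. Their labels $w',w''$ differ from $w$. Moreover, whenever $w'(j)<w(j)$ and $w''(k)<w(k)$, we have
\begin{equation}\label{eq:key}
j\ne k\qquad\text{and}\qquad w'(j)+w''(k)\ge D-1.
\end{equation}
\end{lemma}
\begin{proof}
By (M2) and Lemma \ref{lem:covered}, no opposite block contains $I$ or is contained in $I$. This gives the two neighbors, and shows that $S(w)\subseteq S(w')\cup S(w'')$.

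Suppose that the right neighbor is labelled $w$. By Lemma \ref{lem:first}, the first occurrence in $I$ of each letter lies in the left neighbor. Since $w$ is not covered, the left neighbor is also labelled $w$. The same holds with left and right interchanged. So if one neighbor is labelled $w$ then both are, and the argument applies in turn to each of them. By induction all blocks are labelled $w$ and $y$ is periodic, a contradiction.

Finally, suppose that \eqref{eq:key} fails. If $j=k$, let $v=w(j)e_j$. Otherwise let $v=(w'(j)+1)e_j+(w''(k)+1)e_k$. In both cases $v\le w$ and $|v|\le D$. The source of $w$ provided by \eqref{eq:extend} lies in neither $S(w')$ nor $S(w'')$, a contradiction.
\end{proof}

Indices $j$ and $k$ as in the lemma always exist, because $|w'|=|w|=|w''|$. For any such indices, \eqref{eq:key} gives
\begin{equation}\label{eq:edge}
w(j)+w(k)>D.
\end{equation}
We can now find a disagreement far from the corners.

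\begin{lemma}\label{lem:middle}
If $\theta\ge d$ and $D>2\theta$, then some unmatched label has two coordinates greater than $\theta$.
\end{lemma}
\begin{proof}
Every unmatched label has a coordinate greater than $\theta$. This is clear if the label is not central, and follows from \eqref{eq:edge} if it is. So we may fix $j$ and choose an unmatched label $w$ with $w(j)>\theta$ and $w(j)$ as small as possible. Suppose that all other coordinates of $w$ are at most $\theta$.

By Lemma \ref{lem:start} and \eqref{eq:dsv}, some unmatched block $I$ labelled $w$ meets an opposite block whose label $w'$ satisfies $w(j)-d\le w'(j)<w(j)$. This block is unmatched, so $w'(j)\le\theta$ by the choice of $w$. Then $w(j)\le\theta+d<D$, so $w$ is central and $w'$ labels a neighbor of $I$. Let $w''$ label the other neighbor, and choose $k$ with $w''(k)<w(k)$. By \eqref{eq:key} we have $k\neq j$ and
\[
w(k)\ge w''(k)+1\ge D-w'(j)\ge D-\theta>\theta,
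\]
a contradiction.
\end{proof}

The last lemma of this section plays the role of the Link Lemma of \cite{FPS}.

\begin{lemma}\label{lem:link}
Let $j\ne k$, and let $I_0$ be an unmatched block whose label satisfies $w_0(j)>d$ and $w_0(k)>d$.
\begin{enumerate}
\item The label $w_0$ is central, and the blocks just before and just after $I_0$ in its own parsing are unmatched.
\item One neighbor of $I_0$ has a label with smaller $j$th coordinate than $w_0$, and the other has a label with smaller $k$th coordinate.
\item Let $I_1$ be the right neighbor of $I_0$, and let $I_2$ be the block following $I_0$ in its own parsing. Suppose that their labels satisfy $w_1(j)<w_0(j)$ and $w_2(j),w_2(k)\ge d$. If $w_1(j)\ge d$, then $w_2(j)<w_1(j)$. If $w_1(j)<d$, then $w_2(j)\le d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The coordinates of $w_0$ add up to $D+d$ and two of them exceed $d$, so all are less than $D$. The blocks before and after $I_0$ each meet a neighbor of $I_0$, so they are unmatched by (M1).

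(2) For each neighbor choose a coordinate in which its label is smaller than $w_0$. By \eqref{eq:key} and \eqref{eq:edge} the two chosen indices differ, and the remaining coordinates of $w_0$ add up to less than $d$. So the chosen indices are $j$ and $k$.

(3) No coordinate of $w_2$ exceeds $D$. By (M2) and Lemma \ref{lem:covered}, $I_2$ is not contained in $I_1$, and so $I_1\subseteq I_0\cup I_2$. The vertex $w_1$ has a source $u$ with $u(j)=\max(0,w_1(j)-d)$. Since $u(j)<w_0(j)-d$, we have $u\notin S(w_0)$. So every occurrence of $u$ in $I_1$ lies in $I_2$. It follows that $u\in S(w_2)$, and that $w_2\ne w_1$ by Lemma \ref{lem:first}. If $w_1(j)\ge d$, then $u=w_1-de_j$ and \eqref{eq:dsv} applies. If $w_1(j)<d$, then $w_2(j)\le u(j)+d=d$.
\end{proof}

\section{Chains for arbitrary supports}\label{sec:chains}

Now let the shape $(A_i)$ be arbitrary. Put $A=A_{n+1}$, and suppose that $A$ occurs exactly $m+2$ times among $A_1,\dots,A_{n+1}$, where $m\ge1$. Let $B$ be the sum of the other sets in this list, or $\{0\}$ if there are none. Then
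\[
\V_{n+1}=(m+2)A+B,\qquad \V_n=(m+1)A+B.
\]
An \emph{expansion} of $w\in\V_{n+1}$ is a sequence of $m+2$ elements of $A$ whose sum lies in $w-B$. Subtracting from $w$ any term of an expansion gives a source of $w$.

Among all expansions of all unmatched labels, choose $(a,a',b_1,\dots,b_m)$ as follows. Make $a$ as large as possible for $\prec$. Subject to that, make $a'$ as small as possible. Subject to that, make $b_1,b_2,\dots,b_m$ in turn as large as possible. For $0\le i\le m$ put
\[
F_i=a+a'+b_1+\dots+b_i+(m-i)A+B.
\]
Then $F_m\subseteq\dots\subseteq F_0\subseteq\V_{n+1}$, and $F_m$ contains an unmatched label. We call the vertices in $F_0$, and the blocks that they label, \emph{pinned}.

\begin{lemma}\label{lem:nonest}
An unmatched pinned block is not contained in an opposite block.
\end{lemma}
\begin{proof}
Let its label be $w$, and suppose that it lies in an opposite block labelled $w+v$. That block is unmatched, and $v\ne0$ by (M2). Take an expansion of $w$ beginning with $a,a'$. Both $w-a$ and $w-a'$ are sources of $w$, hence of $w+v$, so $a+v\in A$ and $a'+v\in A$. Thus $w+v$ has an expansion beginning with $a+v,a'$ and another beginning with $a,a'+v$. The first contradicts the choice of $a$ if $v\succ0$, and the second contradicts the choice of $a'$ if $v\prec0$.
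\end{proof}

\begin{lemma}\label{lem:lower}
Let $1\le i\le m$ and $w\in F_i$. Then $w-b_i\in S(w)$. Every unmatched label $w'$ with $w-b_i\in S(w')$ satisfies $w'\in F_{i-1}$ and $w'\preceq w$.
\end{lemma}
\begin{proof}
Take an expansion of $w$ beginning with $a,a',b_1,\dots,b_i$. The first claim is then clear. Write $w'=w-b_i+c$ with $c\in A$. Replacing the term $b_i$ by $c$ gives an expansion of $w'$. So $w'\in F_{i-1}$, and $c\preceq b_i$ by the choice of $b_i$.
\end{proof}

\begin{proposition}\label{prop:chain}
After interchanging left and right if necessary, there are unmatched blocks $I_0,\dots,I_m$, taken alternately from the two parsings, with labels $w_k\in F_{m-k}$, such that the following hold.
\begin{enumerate}
\item $w_0\succ w_1\succ\dots\succ w_m$. For $k<m$, the block $I_{k+1}$ meets $I_k$, begins later, and ends later.
\item If $2s\le m$, then the only pinned blocks in the parsing of $I_0$ that lie between $I_0$ and $I_{2s}$ are $I_2,I_4,\dots,I_{2s-2}$.
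\item For $0<k<m$ we have $w_{k+1}-w_k+b_1\in A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $w_0\in F_m$ be an unmatched label. Apply Lemma \ref{lem:start} to its source $w_0-b_m$, and then apply Lemma \ref{lem:lower}. We obtain opposite unmatched blocks $I_0,I_1$ that meet, with labels $w_0\succ w_1$ and $w_1\in F_{m-1}$. By Lemma \ref{lem:nonest} neither contains the other, so we may assume that $I_1$ begins and ends later than $I_0$.

Suppose that $I_0,\dots,I_k$ have been found, with $1\le k<m$. Let $I_{k+1}$ be the opposite block through the first occurrence of $w_k-b_{m-k}$ in $I_k$. It is unmatched, and by Lemma \ref{lem:lower} its label satisfies $w_{k+1}\in F_{m-k-1}$ and $w_{k+1}\preceq w_k\prec w_{k-1}$. So it is not $I_{k-1}$, which contains the first position of $I_k$. Hence it begins later than $I_k$, and Lemma \ref{lem:first} gives $w_{k+1}\ne w_k$. By Lemma \ref{lem:nonest} it ends later than $I_k$. This proves (1).

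The block $I_{2i+1}$ contains the last position of $I_{2i}$ and the first position of $I_{2i+2}$. Any block between these two in their parsing is therefore contained in $I_{2i+1}$ and is unmatched. By Lemma \ref{lem:nonest} it is not pinned. This proves (2).

For (3), note that $w_k\in F_1$, and consider the opposite block through an occurrence of $w_k-b_1$ in $I_k$. By Lemma \ref{lem:lower} it is pinned and its label is at most $w_k$. By Lemma \ref{lem:nonest} it is not contained in $I_k$, so it is $I_{k-1}$ or $I_{k+1}$. Its label rules out $I_{k-1}$. Thus $w_k-b_1\in S(w_{k+1})$.
\end{proof}

When the supports vary, we need to control how quickly blocks of higher levels can absorb this chain. For a vertex $z$ at a level $l\ge n+1$, let
\[
P(z)=\{w\in F_0: z-w\in A_{n+2}+\dots+A_l\},
\]
where an empty sum is $\{0\}$. By (B1), this is the set of pinned labels that occur inside an $l$-block labelled $z$. The next proof uses the standard decomposition of an integer relation into minimal ones, familiar from the theory of Graver bases \cite{Sturmfels}. It rests on Dickson's lemma \cite{Dickson}: every subset of $\N^k$ has only finitely many elements that are minimal for $\le$.

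\begin{lemma}\label{lem:growth}
Suppose that all $A_i$ belong to a finite family $\F$, and let $K=\prod_{E\in\F}|E|$. There is an integer $\Gamma\ge1$, depending only on $\F$, such that the following hold for every vertex $z$ at a level $l\ge n+1$.
\begin{enumerate}
\item If each $w\in P(z)$ is joined to $z$ by only one path, then $|P(z)|\le K$.
\item If $l>n+1$, $z'\in S(z)$, and $P(z')\ne\emptyset$, then $|P(z)|\le\Gamma\,|P(z')|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $z-w=c_{n+2}+\dots+c_l$ with $c_i\in A_i$. If $A_i=A_{i'}$ and $c_i\ne c_{i'}$, then exchanging these two terms gives a second path from $w$ to $z$. So $c_i$ depends only on the set $A_i\in\F$, and there are at most $K$ possibilities for $z-w$.

(2) Set aside two levels $i\le n+1$ with $A_i=A$. A \emph{selection} is a choice of $c_i\in A_i$ for every other level $1\le i\le l$, such that $a+a'+\sum c_i=z$. Call the term $c_i$ \emph{early} if $i\le n+1$ and \emph{late} otherwise. The \emph{origin} of the selection is $a+a'$ plus the sum of the early terms. Thus $P(z)$ is the set of origins of selections.

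The \emph{count vector} of a selection records, for each $E\in\F$ and $c\in E$, the number of early terms and the number of late terms with $(A_i,c_i)=(E,c)$. It lies in $\N^\Omega$ for a finite index set $\Omega$ depending only on $\F$. We regard any element of $\N^\Omega$ as a collection of terms in this way. Call a pair $(\mu,\nu)\in\N^\Omega\times\N^\Omega$ \emph{balanced} if
\begin{itemize}
\item for each $E\in\F$, the vectors $\mu$ and $\nu$ have equally many early terms from $E$ and equally many late terms from $E$; and
\item the sum of all terms of $\mu$ equals the sum of all terms of $\nu$.
\end{itemize}
These conditions are homogeneous and linear, so every balanced pair is a sum of minimal nonzero balanced pairs. Let $\Gamma$ be the number of minimal ones, which is finite by Dickson's lemma.

Since $P(z')\ne\emptyset$, there is a selection with $c_l=z-z'$. Let $\mu$ be its count vector. Given $w\in P(z)$, let $\nu$ be the count vector of a selection with origin $w$, and write the balanced pair $(\mu,\nu)$ as a sum of minimal ones. In some summand $(\mu_0,\nu_0)$, the vector $\mu_0$ contains a late term $(A_l,z-z')$. Then $\nu-\nu_0+\mu_0$ is the count vector of a selection, which we can arrange to have $c_l=z-z'$. The origin of this selection lies in $P(z')$, and it differs from $w$ by a vector that depends only on $(\mu_0,\nu_0)$. So $P(z)$ is contained in a union of $\Gamma$ translates of $P(z')$.
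\end{proof}

\section{Inherent expansiveness}\label{sec:main}

\begin{theorem}\label{thm:full}
Consider a diagram of full shape with degrees $(d_n)$, in any number $q\ge 2$ of variables. Suppose that for each $n\ge N$ either
\begin{enumerate}
\item[(a)] $D_n>2(d_{n+1}+d_{n+2})$, or
\item[(b)] $d_{n+1}=d_{n+2}=1$ and $D_n\ge3$.
\end{enumerate}
Then $N$ edges suffice. In particular, five edges suffice for every polynomial shape diagram, and three edges suffice for every polynomial shape diagram of degree one.
\end{theorem}
\begin{proof}
Suppose that for some ordering there is an aperiodic depth $n$ pair with $n\ge N$. Put $d=d_{n+1}$ and $d'=d_{n+2}$. Let $\theta=d+d'$ in case (a) and $\theta=1$ in case (b). By Lemma \ref{lem:middle} there are $j\ne k$ and an unmatched block $I$ whose label has $j$th and $k$th coordinates greater than $\theta$.

Let $Z$ be the $(n+2)$-block containing $I$ in the same parsing, and let $z$ be its label. The labels of the blocks that make up $Z$ are exactly the sources of $z$, so they differ from one another by at most $d'$ in each coordinate. Among them are
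\[
z-d'e_k\qquad\text{and}\qquad z-e_j-(d'-1)e_k,
\]
whose $j$th coordinates differ by exactly one. In the same way, two of them have $k$th coordinates that differ by exactly one.

In case (a), all labels in $Z$ have $j$th and $k$th coordinates greater than $d$. By Lemma \ref{lem:link}(1), applied repeatedly starting from $I$, all blocks in $Z$ are unmatched. List them from left to right as $I_0,I_2,\dots,I_{2s}$. Let $I_{2i+1}$ be the right neighbor of $I_{2i}$, and let $w_i$ be the label of $I_i$. By Lemma \ref{lem:link}(2) we may assume, after interchanging $j$ and $k$ if necessary, that $w_1(j)<w_0(j)$.

Suppose that $i<s$ and $w_{2i+1}(j)<w_{2i}(j)$. Since $w_{2i+2}(j)>d$, Lemma \ref{lem:link}(3) gives $w_{2i+2}(j)<w_{2i+1}(j)$. Now $I_{2i+1}$ is the left neighbor of $I_{2i+2}$, so Lemma \ref{lem:link}(2) gives $w_{2i+3}(j)<w_{2i+2}(j)$. By induction,
\[
w_0(j)>w_1(j)>\dots>w_{2s}(j).
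\]
Hence the $j$th coordinates of any two different labels in $Z$ differ by at least two, a contradiction.

In case (b), $Z$ contains at least two blocks, so we may assume that $I_0=I$ is followed in $Z$ by a block $I_2$. Let $I_1$ be the right neighbor of $I_0$, and denote the labels as before. Again we may assume that $w_1(j)<w_0(j)$. Since $w_0(j),w_0(k)\ge2$ and $d=d'=1$, each of $w_1(j)$, $w_2(j)$, $w_2(k)$ is at least $1$. Lemma \ref{lem:link}(3) gives $w_2(j)\le w_0(j)-2$, which is impossible for two sources of $z$.

If the degree is a constant $d$, then $D_n=nd$. So (a) holds for $n\ge5$, and when $d=1$, (b) holds for $n\ge3$.
\end{proof}

\begin{theorem}\label{thm:general}
Consider a diagram of shape $(A_i)$.
\begin{enumerate}
\item If all $A_i$ equal one set $A$, then $4|A|+1$ edges suffice.
\item If only finitely many different sets occur among the $A_i$, then $N$ edges suffice for some $N$ that depends only on the sequence $(A_i)$.
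\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $r=|A|$, and suppose that there is an aperiodic depth $n$ pair with $n\ge4r+1$. Proposition \ref{prop:chain} applies with $m=n-1\ge4r$. We work in the parsing of $I_0$.

The $2r+1$ blocks $I_0,I_2,\dots,I_{4r}$ have distinct labels, while an $(n+2)$-block contains blocks with at most $r$ different labels. So these blocks are spread over at least three $(n+2)$-blocks. One of the latter therefore contains some $I_k$, with $k$ even, and lies strictly between $I_0$ and $I_{4r}$. Let $z$ be its label. By Proposition \ref{prop:chain}(2),
\begin{equation}\label{eq:trapped}
\text{every pinned source of } z\text{ is one of } w_2,w_4,\dots,w_{4r-2}.
\end{equation}

Write $z=w_k+c$ with $c\in A$. Since $w_k\in F_1$, the vector $z-b_1=w_k-b_1+c$ lies in $F_0$, and so it is a pinned source of $z$. Hence $z-b_1=w_h$ for some even $h$ with $2\le h\le4r-2$. By Proposition \ref{prop:chain}(3),
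\[
z-w_{h-1}=w_h-w_{h-1}+b_1\in A.
\]
So $w_{h-1}$ is also a pinned source of $z$. Since $h-1$ is odd and the labels in the chain are distinct, this contradicts \eqref{eq:trapped}.

(2) Let $K$ and $\Gamma$ be as in Lemma \ref{lem:growth}, and put $s=\Gamma K$. Because the family is finite, there is $N$ such that for every $n\ge N$ the set $A_{n+1}$ occurs at least $4s+2$ times among $A_1,\dots,A_{n+1}$. Suppose that there is an aperiodic depth $n$ pair with $n\ge N$. Proposition \ref{prop:chain} applies with $m\ge4s$.

For $l\ge n+1$, let $Z_l$ be the $l$-block containing $I_{2s}$ in the parsing of $I_0$, and let $z_l$ be its label. By (B2) there is a least $l$ such that $Z_l$ contains $I_0$ or $I_{4s}$, and clearly $l>n+1$. Then $Z_l$ contains at least $s+1$ of the blocks $I_0,I_2,\dots,I_{4s}$, so $|P(z_l)|\ge s+1$.

On the other hand, $Z_{l-1}$ lies strictly between $I_0$ and $I_{4s}$. By Proposition \ref{prop:chain}, no pinned label occurs in it twice. By (B1) and Lemma \ref{lem:growth}(1), $|P(z_{l-1})|\le K$. Since $w_{2s}\in P(z_{l-1})$, Lemma \ref{lem:growth}(2) gives $|P(z_l)|\le\Gamma K=s$, a contradiction.
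\end{proof}

Part (2) covers every sequence of polynomials of bounded degree in a fixed finite set of variables. The polynomials need not be homogeneous, and need not all involve the same variables.

\begin{corollary}\label{cor:inherent}
Suppose that a diagram satisfies the hypothesis of Theorem \ref{thm:full} or of Theorem \ref{thm:general}, and that $|A_i|\ge2$ for infinitely many $i$. Then there is $N$ such that, for every ordering $\xi$,
\begin{enumerate}
\item $\pi_N$ is injective on $X(\xi)$; and
\item the partition according to the first $N$ edges is a two-sided generator for every fully supported ergodic invariant probability measure.
\end{enumerate}
One may take $N=5$ for polynomial shape diagrams, $N=3$ for those of degree one, and $N=4|A|+1$ when all supports equal $A$.
\end{corollary}
\begin{proof}
If $N$ edges suffice, so does any larger number, by the proofs above. Thus (1) follows from the two theorems and Proposition \ref{prop:dense}.

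For a measure as in (2), almost every orbit is dense, and therefore infinite. The minimal paths with infinite orbits form a set whose images under $T,T^2,\dots$ are disjoint and have equal measure, so this set and its images are null. The same applies to maximal paths and $T^{-1}$. Hence $X(\xi)$ has full measure, and (2) follows because $\pi_N$ is an injective Borel map on $X(\xi)$.
\end{proof}

\section{Limits of the results}\label{sec:examples}

The constant five cannot be lowered to two, even if only dense orbits are considered.

\begin{theorem}\label{thm:two}
There is an ordered polynomial shape diagram with $q=d=2$ that has a depth $2$ pair in $X(\xi)$.
\end{theorem}
\begin{proof}
Write $[k]$ for the vertex $(k,2l-k)$ at level $l$, where $0\le k\le 2l$. Its sources are those of $[k-2],[k-1],[k]$ that exist at level $l-1$. We specify the diagram and the ordering by giving the words $C[k]$. Any word not prescribed below may be chosen freely, subject to using exactly the sources of its vertex.

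For words $U,U'$ over $\V_l$ with $l\ge2$, write $U\equiv U'$ if repeated substitution of $C$ turns them into the same word over $\V_2$. The letter $c$ will always denote a multiple of $4$. We arrange that, at level $l\ge 2$,
\begin{align}
[c]&\equiv[c-1][c+1] &&\text{if $l$ is even and } 4\le c\le2l-4,\label{eq:even}\\
[c-2][c]&\equiv[c-3][c-1][c+1] &&\text{if $l$ is odd and } 4\le c\le2l-2.\label{eq:odd}
\end{align}
For $l=2$ there is nothing to arrange.

Suppose that $l$ is even and \eqref{eq:even} holds. Define words over $\V_l$ by
\[
P_0=Q_0=[0][1],\qquad P_{2l}=Q_{2l}=[2l-1][2l],
\]
and, for $4\le c\le 2l-4$,
\[
P_c=[c][c][c],\qquad Q_c=[c][c-1][c+1][c].
\]
Then $P_c\equiv Q_c$ for all $0\le c\le 2l$. At level $l+1$ put $C[c+1]=Q_c$ for $0\le c\le2l$, and for $4\le c\le2l$ put
\begin{align*}
C[c-2]&=P_{c-4}\,[c-3][c-2],\\
C[c-1]&=[c-3][c-2][c-2][c-1],\\
C[c]&=[c-2][c-1]\,P_c.
\end{align*}
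Each of these words uses exactly the sources of its vertex. With $M=[c-3][c-2][c-2][c-1]$ we have
\[
C[c-2]\,C[c]=P_{c-4}MP_c\equiv Q_{c-4}MQ_c=C[c-3]\,C[c-1]\,C[c+1],
\]
which is \eqref{eq:odd} at level $l+1$. At level $l+2$, for $4\le c\le2l$, put
\begin{align*}
C[c-1]&=[c-2][c-3][c-1],\\
C[c]&=[c-2][c-2][c][c-1][c],\\
C[c+1]&=[c+1][c-1][c].
\end{align*}
Again the letters are the correct ones. Replacing the second and third letters of $C[c]$ by the right side of \eqref{eq:odd} gives $C[c-1]\,C[c+1]$. This proves \eqref{eq:even} at level $l+2$ and completes the construction.

To find the pair, let $c_3=4$. For odd $l$ let $c_{l+1}=c_l$. For successive even $l$, let $c_{l+1}$ be alternately $c_l$ and $c_l+4$. Then $c_l$ stays in the range allowed in \eqref{eq:even} or \eqref{eq:odd}, and both $c_l$ and $2l-c_l$ tend to infinity. Let $W_l$ and $W_l'$ be the left and right sides of the relation at level $l$ with $c=c_l$. The construction gives factorizations
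\[
C(W_{l+1})=L_l\,W_l\,R_l,\qquad C(W'_{l+1})=L'_l\,W'_l\,R'_l,
\]
in which $L_l\equiv L_l'$ and $R_l\equiv R_l'$, and these four words are nonempty. For odd $l$, use the replacement just described. For even $l$, use the middle letter of $P_{c_l}$ and the middle two letters of $Q_{c_l}$. These factors stand at the right end of the two words if $c_{l+1}=c_l$, and at the left end otherwise.

Mark one position in the common expansion of $W_3$ and $W_3'$ over $\V_2$, and choose a path from the root to the marked vertex. Following the mark through the nested words $W_l$ extends this path to an infinite path $x$. Following it through the words $W_l'$ gives an infinite path $x'$.

For odd $l$, the word $W_l$ lies strictly inside the word $C[c_l]$ of a single vertex. For even $l$, the word $W_l'$ lies strictly inside $Q_{c_l}=C[c_l+1]$. So each of $x,x'$ has infinitely many edges that are neither minimal nor maximal, and $x,x'\notin X'_\xi$. The expansions of $W_l$ and $W_l'$ over $\V_2$ agree, have their marks in the same place, and grow without bound in both directions. Hence $\pi_2x=\pi_2x'$. But $v_3(x)\in\{[2],[4]\}$ and $v_3(x')\in\{[1],[3],[5]\}$, so the pair has depth $2$.

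Finally, both coordinates of $v_l(x)$ and of $v_l(x')$ tend to infinity. So every vertex is joined to each of these for large $l$, and both orbits are dense.
\end{proof}

\begin{remark}\label{rem:growth}
Condition (a) of Theorem \ref{thm:full} holds for all large $n$ when $d_n=\lceil\lambda^n\rceil$ with $1<\lambda<\sqrt{3/2}$. Some restriction on growth is necessary, as the full shape with $q=2$ and $d_n=3^n$ shows.

In that shape, the vertices at level $n+1$ with both coordinates at least $D_n$ have all of $\V_n$ as their source set. There are $d_{n+1}-D_n+1\ge2n+2$ of them. Choose distinct ones $\alpha_{n+1,i}$ and $\beta_{n+1,i}$ for $1\le i\le n+1$, and let $U_n$ be a word listing $\V_n$. Put $C(\alpha_{n+1,n+1})=C(\beta_{n+1,n+1})=U_n$, and for $i\le n$ put
\[
C(\alpha_{n+1,i})=U_n\,\alpha_{n,i}\,U_n,\qquad C(\beta_{n+1,i})=U_n\,\beta_{n,i}\,U_n.
\]
For $i\ge2$, take two paths that agree down to level $i-1$, enter $\alpha_{i,i}$ and $\beta_{i,i}$ by edges of the same rank, and then always follow the middle edges. Both lie in $X(\xi)$. They form a depth $i-1$ pair, because $\alpha_{l,i}$ and $\beta_{l,i}$ have the same expansion over $\V_{i-1}$ for every $l\ge i$. So no $\pi_N$ is injective on $X(\xi)$.
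\end{remark}

\begin{remark}
Two questions are left open. By Theorems \ref{thm:full} and \ref{thm:two}, the least number of edges that suffices for all polynomial shape diagrams is three, four, or five, and we have not determined which. We also do not know whether the bound $4|A|+1$ in Theorem \ref{thm:general} can be replaced by an absolute constant.
\end{remark}

\end{document}
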